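\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\hfill $\Box$\medskip}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\im}{im}

\begin{document}

\title{Hyperbolicity of complements of branch divisors of generic projections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the complement of the branch divisor of a generic projection $X\to\PP^n$ is hyperbolic whenever the degree of the smooth $n$-fold $X$ exceeds an explicit function of $n$. Under a larger bound it has finitely many integral points, which extends a theorem of Faltings to all dimensions. In particular, the complement of the critical values of a generic endomorphism of $\PP^n$ of degree $d\geq 2$ is hyperbolic unless $(n,d)=(1,2)$.
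\begin{center}
\textbf{R\'esum\'e}
\end{center}
Le compl\'ementaire du diviseur de branchement d'une projection g\'en\'erique $X\to\PP^n$ est hyperbolique, et n'a qu'un nombre fini de points entiers, d\`es que le degr\'e de la vari\'et\'e lisse $X$ d\'epasse une fonction explicite de sa dimension $n$.
\end{abstract}

\section{Introduction}

In 2002, G. Faltings \cite{Fa} found irreducible plane curves whose complements have finitely many integral points. They are the branch curves of generic projections $X\to\PP^2$ of suitably embedded surfaces. Other versions of this theorem are due to Zannier \cite{Za} and to Levin \cite{Le}, who also proved its analytic counterpart. Complements of dual curves had been studied earlier (see \cite{CG}, \cite{DZ}). In higher dimension, Zannier treated projections of hypersurfaces. To our knowledge the problem has remained open for arbitrary varieties, where the singularities of a generic projection can no longer be classified. The theorems on complements of generic hypersurfaces \cite{BD}, \cite{GHX} do not apply, since branch divisors are very special and almost always singular.

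We solve this problem in every dimension. Below, \emph{generic} means outside a proper Zariski closed subset. Put
\[
q_n=2n+2\quad (n\leq 4),\qquad q_n=\min\{2^n,\ 2(n+1)^{\sqrt n}\}\quad (n\geq 5).
\]

\begin{theorem}\label{t1}
Let $X\subset\PP^N_{\C}$ be a smooth connected projective variety of dimension $n\geq1$ and degree $q$. Let $B\subset\PP^n$ be the branch divisor of a generic linear projection $\pi:X\to\PP^n$.
\begin{enumerate}
\item[(i)] If $q\geq q_n$, then $\PP^n\setminus B$ is complete Kobayashi hyperbolic and hyperbolically embedded in $\PP^n$.
\item[(ii)] If $q>2n(n+1)^{\sqrt n}$, and $X$ and $\pi$ are defined over a number field $K$, then $\PP^n\setminus B$ is Mordellic. That is, for every finite extension of $K$ and every finite set $S$ of its places, every set of $S$-integral points of $\PP^n\setminus B$ is finite.
\end{enumerate}
\end{theorem}

Only the degree of $X$ enters the hypotheses. Some condition on it is needed, as quadrics show, but we do not claim that these bounds are optimal. For powers of a very ample line bundle the answer is complete.

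\begin{theorem}\label{t2}
Let $L$ be a very ample line bundle on a smooth connected projective variety $X$ of dimension $n\geq1$, and let $d\geq 2$. Let $B$ be the branch divisor of the morphism $X\to\PP^n$ given by $n+1$ generic sections of $L^d$. Then $\PP^n\setminus B$ is complete hyperbolic and hyperbolically embedded, with the sole exception of $(X,L^d)=(\PP^1,\cO(2))$.
\end{theorem}

This applies to a generic endomorphism $f$ of $\PP^n$, with critical set $C$. For $n=2$, Forn\ae ss and Sibony \cite{FS} proved that the complement of $C\cup f(C)\cup\dots\cup f^4(C)$ is hyperbolically embedded. A statement of this kind in higher dimension is anticipated in \cite[Remark 2.4]{GTV}. By Theorem \ref{t2} it holds for all $n\geq2$, and it suffices to remove the single hypersurface $f(C)$.

The argument has an algebraic half and an analytic half.

In Section 2 we bound the ramification in each fibre of a generic projection in terms of $n$ alone. A singular fibre which occurs generically must deform with the projection, so its equations can be differentiated along vector fields lifted from the parameter space. This is the variational method of Clemens \cite{Cl}, Ein \cite{Ein88} and Voisin \cite{Vo}, combined with an observation on modules due to Mather \cite{Ma}. We apply it to arcs, which avoids any classification of singularities. Related estimates can be found in \cite{BE} and \cite{Pu}.

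In Section 3 we prove a criterion which needs no genericity: if every fibre of a covering of $\PP^n$ of degree $q$ has more than $(q+1)/2$ points, then the complement of the branch divisor is hyperbolically embedded. The idempotents of $\pi_*\cO_X$ give subharmonic functions on Brody curves, by a theorem of Lazarsfeld \cite{La80}. We compare these functions by the potential theoretic method of Eremenko and Sodin \cite{ES}, with a second rescaling.

Section 4 puts the two halves together. For integral points we pass to the Galois closure, as Faltings does, and apply a theorem of Levin.

\section{Vector fields}

Let $X\subset\PP^N$ be as in Theorem \ref{t1} and let $V=H^0(\PP^N,\cO(1))$. Let $\mathcal U\subset V^{n+1}$ be the open set of tuples $F=(F_0,\dots,F_n)$ without common zero on $X$. Each of them defines a finite flat morphism $\pi=\pi_F:X\to\PP^n$ of degree $q$.

In coordinates centered at $x\in X$ and at $\pi(x)$, the map $\pi$ is a finite germ $h:(\C^n,0)\to(\C^n,0)$. We write $\cO$ for the ring of holomorphic germs at $x$ and $\fm$ for its maximal ideal. The local degree and the corank at $x$ are
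\[
\mu(x)=\dim\cO/(h_1,\dots,h_n),\qquad r(x)=\dim\ker Dh(0).
\]
An \emph{arc} is a nonconstant germ $\gamma:(\C,0)\to(X,x)$. Its variable is denoted by $s$, and $\ord\gamma$ is the least vanishing order of its coordinates. Let $\theta(x)$ be the least integer such that
\[
\ord(h\circ\gamma)\leq\theta(x)\ord\gamma\quad\text{for every arc }\gamma.
\]
It exists because $(h_1,\dots,h_n)$ contains a power of $\fm$. At a critical point, a smooth arc tangent to $\ker Dh(0)$ shows that $\theta(x)\geq2$.

\begin{lemma}\label{l1}
At a critical point, $\mu(x)\leq\theta(x)^{r(x)}$.
\end{lemma}

\begin{proof}
Write $r=r(x)$ and $\theta=\theta(x)$. Choose $n-r$ components of $h$ with independent differentials. They define a smooth germ $Z$ of dimension $r$. The other $r$ components generate a parameter ideal $J\subset\cO_Z$, whose multiplicity $e(J)$ equals its colength $\mu(x)$. By the valuative criterion \cite{LT}, $\fm_Z^\theta$ lies in the integral closure $\overline J$. Hence $e(J)=e(\overline J)\leq e(\fm_Z^\theta)=\theta^r$.
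\end{proof}

The next lemma counts the conditions imposed on a first order deformation of $h$ which preserves both the corank and the contact with an arc.

\begin{lemma}\label{l2}
Let $h$ have corank $r$ and let $\theta\geq2$ be an integer. Let $\gamma$ be an arc of order $k$ such that $h\circ\gamma\equiv0 \pmod{s^m}$, where $m=(\theta-1)k+1$. Let $\mathcal N$ be the set of $w\in\cO^n$ satisfying
\begin{gather}
w\circ\gamma\in s^k\,Dh(\gamma)\,\C\{s\}^n+s^m\,\C\{s\}^n,\label{e1}\\
Dw(0)\bigl(\ker Dh(0)\bigr)\subset\im Dh(0).\label{e2}
\end{gather}
Then $\mathcal M=\mathcal N+Dh\cdot\C^n$ is an $\cO$-submodule of $\cO^n$ containing $\fm^m\cO^n$, and
\[
\dim\cO^n/\mathcal M\geq r^2+\theta-2.
\]
\end{lemma}

\begin{proof}
Condition (\ref{e1}) is stable under multiplication by $a\in\cO$. It implies $w(0)=0$, hence $D(aw)(0)=a(0)Dw(0)$. So $\mathcal N$ is a submodule, and it contains $\fm^m\cO^n$ because $m\geq2$. For $a\in\fm$ and $\xi\in\C^n$, the element $a\,Dh\cdot\xi$ satisfies (\ref{e1}) and (\ref{e2}). Therefore $\mathcal M$ is a submodule too.

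Write $\gamma'=s^{k-1}u$ with $u(0)\neq0$. Differentiating $h\circ\gamma$ gives $Dh(\gamma)u\equiv0\pmod{s^{m-k}}$. Thus one diagonal entry in the Smith normal form of the square matrix $Dh(\gamma)$ is divisible by $s^{m-k}$. It follows that there is a row vector $\lambda(s)$ with
\[
\lambda(0)\neq0,\qquad \lambda\,Dh(\gamma)\equiv0\pmod{s^{m-k}}.
\]
By (\ref{e1}), $\lambda\cdot(w\circ\gamma)\equiv0\pmod{s^m}$ for all $w\in\mathcal N$. Choose $\xi\in\C^n$ with $\lambda(0)\xi\neq0$, and a coordinate $z$ with $\ord(z\circ\gamma)=k$. For $w=z^j\xi$ with $2\leq j\leq\theta-1$, the function $\lambda\cdot(w\circ\gamma)$ has order $jk<m$. So these $\theta-2$ elements of $\fm^2\cO^n$ are linearly independent modulo $\mathcal N$.

The conditions $w(0)=0$ and (\ref{e2}) define a subspace of codimension $n+r^2$ in $\cO^n$, which contains both $\mathcal N$ and $\fm^2\cO^n$. Hence $\mathcal N$ has codimension at least $n+r^2+\theta-2$. Adding $Dh\cdot\C^n$ lowers the codimension by at most $n$.
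\end{proof}

\begin{proposition}\label{p1}
Let $F$ lie outside a suitable countable union of proper subvarieties of $\mathcal U$. If $x_1,\dots,x_l$ are distinct critical points in one fibre of $\pi_F$, then
\[
\sum_{i=1}^l\bigl(r(x_i)^2+\theta(x_i)-2\bigr)\leq n.
\]
\end{proposition}

\begin{proof}
Fix integers $r_i\geq1$, $\theta_i\geq2$, $k_i\geq1$ for $1\leq i\leq l$, and put $m_i=(\theta_i-1)k_i+1$. Let $\mathcal W$ be the reduced quasi-projective variety of tuples $(F,\gamma_1,\dots,\gamma_l)$, where $F\in\mathcal U$ and $\gamma_i$ is a jet modulo $s^{m_i}$ of an arc in $X$ with origin $x_i$, such that:
\begin{itemize}
\item the $x_i$ are distinct and lie in one fibre of $\pi_F$;
\item $\pi_F$ has corank $r_i$ at $x_i$;
\item $\ord\gamma_i=k_i$, and $\pi_F\circ\gamma_i$ is constant modulo $s^{m_i}$.
\end{itemize}
By the minimality of $\theta(x_i)$, every configuration as in the statement gives a point of one of these countably many varieties, with $r_i=r(x_i)$ and $\theta_i=\theta(x_i)$. So it suffices to prove $\sum(r_i^2+\theta_i-2)\leq n$ when $\mathcal W\to\mathcal U$ is dominant.

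In that case there is a smooth point $(F,\gamma_1,\dots,\gamma_l)$ of $\mathcal W$ at which the map to $\mathcal U$ is a submersion. Near this point, every constant vector field on $V^{n+1}$ lifts to a holomorphic vector field on $\mathcal W$. After a linear change of coordinates in $\PP^n$, we may assume $\pi_F(x_i)=[1:0:\dots:0]$. Let $A$ be the coordinate ring of $X\cap\{F_0\neq0\}$. It is generated as an algebra by $V_0=\{G/F_0:G\in V\}$. Put $h=(F_1/F_0,\dots,F_n/F_0)$. Choose coordinates centered at each $x_i$ and an arc representing $\gamma_i$. Let $\mathcal N_i\subset\mathcal M_i\subset\cO_{x_i}^n$ be given by Lemma \ref{l2}.

Take $v\in V_0^n$. By the lifting property, the deformation $h_t=h+tv$ comes with jets $\gamma_{i,t}$, origins $x_{i,t}$ and a point $y_t\in\C^n$, all holomorphic in $t$, such that
\[
h_t\circ\gamma_{i,t}\equiv y_t\pmod{s^{m_i}},\qquad \gamma_{i,t}\equiv x_{i,t}\pmod{s^{k_i}},
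\]
and $Dh_t(x_{i,t})$ has constant rank. Denote derivatives at $t=0$ by dots, and put
\[
w_i=v-\dot y+Dh\cdot\dot x_i\in\cO_{x_i}^n .
\]
Differentiating the two congruences gives
\[
w_i\circ\gamma_i\equiv-Dh(\gamma_i)(\dot\gamma_i-\dot x_i)\pmod{s^{m_i}},\qquad \dot\gamma_i-\dot x_i\equiv0\pmod{s^{k_i}}.
\]
So $w_i$ satisfies (\ref{e1}). The matrix $Dw_i(x_i)$ is the derivative of the family $Dh_t(x_{i,t})$. The derivative of a family of constant rank sends the kernel into the image, so $w_i$ satisfies (\ref{e2}). Thus $w_i\in\mathcal N_i$, and
\begin{equation}\label{e3}
v\equiv\dot y\pmod{\mathcal M_i}\quad\text{for all } i,
\end{equation}
where the constant vector $\dot y$ does not depend on $i$.

Consider the homomorphism of $A$-modules
\[
\rho:A^n\longrightarrow Q=\bigoplus_{i=1}^l\cO_{x_i}^n/\mathcal M_i.
\]
It is surjective by the Chinese remainder theorem. By (\ref{e3}), $\rho(V_0^n)\subset\rho(\C^n)$. Hence $\rho(\C^n)$ is stable under multiplication by $V_0$, and so it is an $A$-submodule. As it contains a system of generators, it equals $Q$. Therefore $\dim Q\leq n$, and Lemma \ref{l2} gives the inequality.
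\end{proof}

For $y\in\PP^n$, let $a(y)$ be the sum of the $\mu(x)$ over the critical points $x\in\pi^{-1}(y)$, and put
\[
b(y)=q-\#\pi^{-1}(y)=\sum_{x\in\pi^{-1}(y)}(\mu(x)-1).
\]

\begin{corollary}\label{c1}
For generic $F$ and every $y\in\PP^n$,
\[
a(y)\leq(n+1)^{\sqrt n}\qquad\text{and}\qquad 2b(y)+2\leq q_n.
\]
\end{corollary}

\begin{proof}
The numbers $q-a(y)$ and $q-b(y)$ count the noncritical points and all the points of a fibre. So the set of $F$ satisfying the conclusion is constructible, and it is enough to treat $F$ as in Proposition \ref{p1}.

To a critical point attach $c=r^2+\theta-2\geq1$. If $\varphi\geq0$ and $\varphi(c)/c$ is nondecreasing on the positive integers, then $\sum\varphi(c)\leq\varphi(n)$ over each fibre. We use this together with $\mu\leq\theta^r$.

Since $\theta\leq c+1$ and $r\leq\sqrt c$, we have $\mu\leq(c+1)^{\sqrt c}$. The ratio $(c+1)^{\sqrt c}/c$ increases from $c=1$ to $c=2$, and has positive logarithmic derivative for $c\geq2$. This bounds $a(y)$, and gives $b(y)\leq(n+1)^{\sqrt n}-1$.

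If $c\leq4$, then $r=1$ or $r=\theta=2$, so $\mu-1\leq c$. Thus $b(y)\leq n$ for $n\leq4$.

Finally, for $r\geq2$ we have $r\log_2\theta\leq r^2+\theta-3=c-1$. This is clear for $\theta=2,3$, and for $\theta\geq4$ it follows from
\[
r\log_2\theta\leq r^2+\tfrac14(\log_2\theta)^2\leq r^2+\theta-3.
\]
So in all cases $\mu-1\leq\max\{c,2^{c-1}-1\}$. Hence $b(y)\leq2^{n-1}-1$ for $n\geq3$.
\end{proof}

\begin{remark}
No polynomial in $n$ can bound $a(y)$. For sufficiently positive embeddings, the theory of degeneracy loci \cite[\S7.2]{La04} provides points of corank $\lfloor\sqrt n\rfloor$, and their local degree is at least $2^{\lfloor\sqrt n\rfloor}$.
\end{remark}

\section{Idempotents}

In this section $X$ is smooth, connected and projective, and $\pi:X\to\PP^n$ is any finite surjective morphism, of degree $q$ and with branch divisor $B$. We write $\D_R=\{|z|<R\}$. Our aim is the following criterion.

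\begin{proposition}\label{p2}
If every fibre of $\pi$ has more than $(q+1)/2$ distinct points, then $\PP^n\setminus B$ is complete hyperbolic and hyperbolically embedded in $\PP^n$.
\end{proposition}

We use two standard facts (see \cite[\S\S3.3, 3.6]{Ko}). First, $\PP^n\setminus B$ is hyperbolically embedded if and only if the Fubini--Study norms $\|g'(0)\|$ of the holomorphic maps $g:\D_1\to\PP^n\setminus B$ are bounded, and it is then complete hyperbolic. Second, if these norms are unbounded, Brody's lemma gives holomorphic maps
\begin{equation}\label{e4}
g_k:\D_{R_k}\to\PP^n\setminus B,\qquad R_k\to\infty,
\end{equation}
converging locally uniformly to a nonconstant map $g:\C\to\PP^n$ with bounded derivative. The image of $g$ may lie in $B$.

The sheaf $\mathcal E=\pi_*\cO_X$ is a vector bundle of algebras. The trace splits it as $\cO_{\PP^n}\oplus E^*$.

\medskip
\noindent\textbf{Theorem (\cite[Proposition 1.2]{La80}).} \textit{The bundle $E(-1)$ is globally generated.}
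\medskip

So $E^*$ is a subbundle of $\cO(-1)^{\oplus M}$ for some $M$. Since $\cO(-1)\subset\cO^{\oplus(n+1)}$, we obtain an algebraic map from the total space,
\[
\Theta:\mathcal E\longrightarrow\C^M\otimes\C^{n+1}.
\]
On each fibre $\mathcal E_y$ it is linear with kernel $\C\cdot1$, and takes values in $\C^M\otimes y$, where $y$ is viewed as a line in $\C^{n+1}$.

Let $I\subset\mathcal E$ be the closed subvariety of idempotents, defined by $e^2=e$. Its fibre $I_y$ is the Boolean algebra of subsets of $\pi^{-1}(y)$. The fibrewise derivative of $e^2-e$ is multiplication by the unit $2e-1$. Hence $I\to\PP^n$ is a local biholomorphism. In particular, two lifts to $I$ of a map with connected source coincide if they agree at one point. Over $\PP^n\setminus B$, the space $I$ is a covering with $2^q$ sheets.

We first prove a version of Hurwitz's theorem.

\begin{lemma}\label{l3}
Let $g$ be the limit of the maps (\ref{e4}). For every $z_0\in\C$, every element of $I_{g(z_0)}$ is the value at $z_0$ of a unique holomorphic lift $e:\C\to I$ of $g$.
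\end{lemma}

\begin{proof}
Approximate the given element by points of $I_{g_k(z_0)}$, and extend these to lifts $e_k:\D_{R_k}\to I$ of $g_k$. Let $\Omega$ be the open set of points near which $(e_k)$ converges uniformly.

Suppose that $\varepsilon$ is a section of $I$ on an open set $U$, and that $D\subset\C$ is a disc with $g(\overline D)\subset U$. If $e_k(z)\to\varepsilon(g(z))$ for one $z\in D$, then $e_k(z)=\varepsilon(g_k(z))$ for large $k$, because $\varepsilon(U)$ is open in $I$. So $e_k=\varepsilon\circ g_k$ on $D$ for large $k$, and $D\subset\Omega$. In particular $z_0\in\Omega$.

The number $\#\pi^{-1}(g(z))$ is the rank of the trace form of $\mathcal E_{g(z)}$. It therefore takes its maximal value outside a closed discrete set $\Lambda\subset\C$. If $z_1\notin\Lambda$, the local sections of $I$ through the points of $I_{g(z_1)}$ exhaust $I_{g(z)}$ for all $z$ near $z_1$. By the previous paragraph, a small disc around $z_1$ lies in $\Omega$ as soon as it meets $\Omega$. Since $\C\setminus\Lambda$ is connected, it is contained in $\Omega$.

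Near a point of $\Lambda$, trivialize $\mathcal E$ and apply the maximum principle to $e_k-e_{k'}$. This gives $\Omega=\C$. The limit of $(e_k)$ is the required lift.
\end{proof}

Next comes the potential theory. We denote by $M_r(v)$ the mean of $v$ on the circle $|z|=r$.

\begin{lemma}\label{l4}
Let $u,v_1,\dots,v_p$ be smooth subharmonic functions on $\C$, with $u$ not harmonic, and put $T(r)=M_r(u)-u(0)$. Assume that, for all $j$ and as $r\to\infty$,
\[
v_j\geq0,\qquad \Delta v_j\geq\Delta u,\qquad M_r(v_j)=O(T(r)),\qquad T(r)=O(r^2).
\]
Let $\mathcal A$ be a nonempty family of subsets of $\{1,\dots,p\}$ such that $A\cap A'\neq\emptyset$ for all $A,A'\in\mathcal A$. Then the function $\min_{A\in\mathcal A}\max_{j\in A}v_j$ is unbounded.
\end{lemma}

\begin{proof}
Assume that it is bounded. We rescale twice, passing to subsequences without further mention.

\emph{First rescaling.} We have $T(r)\to\infty$ and $T(r)=O(r^2)$, so there are $r_k\to\infty$ with $T(2r_k)\leq8T(r_k)$. The subharmonic functions $v_j(r_kz)/T(r_k)$ are bounded in $L^1(\D_2)$. They converge in $L^1_{\rm loc}(\D_2)$ and almost everywhere to subharmonic functions $V_j\geq0$. The Laplacians of $u(r_kz)/T(r_k)$ converge to a measure $\sigma$ with $0\leq\sigma\leq\Delta V_j$. By our assumption,
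\begin{equation}\label{e5}
\min_{A\in\mathcal A}\max_{j\in A}V_j=0\quad\text{almost everywhere.}
\end{equation}

We claim that $\sigma\neq0$. Otherwise Jensen's formula gives $T(tr_k)/T(r_k)\to1$ for each $0<t<1$. Since $M_r(v_j)\geq T(r)$, the mean of $V_j$ on each disc $\D_t$ is then at least $1$, so $V_j(0)\geq1$. If $\delta_t$ is the proportion of $\D_t$ on which $V_j$ vanishes, then
\[
V_j(0)\leq(1-\delta_t)\sup_{\D_t}V_j.
\]
By upper semicontinuity, $\delta_t\to0$ as $t\to0$. This holds for all $j$, which contradicts (\ref{e5}).

\emph{Second rescaling.} We apply the differentiation theorem for Radon measures \cite[Chapter 2]{Mat}. For $\sigma$-almost every $z_0$ there are real numbers $c_j\geq1$ such that, as $\rho\to0$,
\[
|\Delta V_j-c_j\sigma|(z_0+\D_\rho)=o\bigl(\sigma(z_0+\D_\rho)\bigr),\qquad \rho^2=O\bigl(\sigma(z_0+\D_\rho)\bigr).
\]
Fix such a point. By the second estimate there are $\rho_k\to0$ such that $\sigma(z_0+\D_{2\rho_k})\leq8\alpha_k$, where $\alpha_k=\sigma(z_0+\D_{\rho_k})$. Put
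\[
W_{j,k}(z)=\frac{V_j(z_0+\rho_kz)}{c_j\alpha_k},\qquad z\in\D_2.
\]
The measures $\Delta W_{j,k}$ have bounded mass. By the first estimate they converge to a measure $\tau$ which is \emph{the same for all} $j$, and $\tau(\overline{\D}_1)\geq1$.

By the Riesz decomposition, $W_{j,k}$ is the sum of a nonpositive Green potential, bounded in $L^1(\D_2)$, and a nonnegative harmonic function. The potentials converge in $L^1_{\rm loc}$ and almost everywhere. By Harnack's inequality, the harmonic parts converge locally uniformly to a harmonic function or to $+\infty$. So $W_{j,k}\to W_j$ almost everywhere, where either $W_j\equiv+\infty$, or $W_j\geq0$ is subharmonic with $\Delta W_j=\tau$. Since $\mathcal A$ is finite, the $W_j$ satisfy (\ref{e5}).

\emph{Conclusion.} For $A\in\mathcal A$, let $Z_A$ be the set where $W_j=0$ for all $j\in A$. The sets $Z_A$ of positive area cover almost all of $\D_2$. If $Z_A$ has positive area and $i,j\in A$, then $W_i-W_j$ is harmonic and vanishes on a set of positive area, so $W_i=W_j$. As any two members of $\mathcal A$ meet, all these sets $A$ give the same function $W$. Hence $W=0$ almost everywhere, which contradicts $\Delta W=\tau\neq0$.
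\end{proof}

\begin{proof}[Proof of Proposition \ref{p2}]
Suppose the conclusion fails, and let $g$ be the nonconstant limit of (\ref{e4}). Choose a holomorphic lift $\tilde g:\C\to\C^{n+1}\setminus\{0\}$ and put $u=\log\|\tilde g\|$. Then $u$ is not harmonic. The function $T(r)=M_r(u)-u(0)$ is the characteristic of $g$, and it is $O(r^2)$ because $g$ has bounded derivative.

Let $\mathcal B$ be the Boolean algebra of holomorphic lifts of $g$ to $I$. By Lemma \ref{l3}, evaluation is an isomorphism $\mathcal B\to I_{g(z)}$ for every $z$. For $e\in\mathcal B\setminus\{0,1\}$, the value $e(z)$ is thus never a scalar. So $\Theta\circ e=\phi_e\otimes\tilde g$ with $\phi_e:\C\to\C^M\setminus\{0\}$ holomorphic. Put
\[
v_e=\log\|\Theta\circ e\|+C_0=\log\|\phi_e\|+u+C_0,
\]
where $C_0$ is a constant. We check the hypotheses of Lemma \ref{l4}. Clearly $\Delta v_e\geq\Delta u$.

Fix a hermitian metric on $\mathcal E$. For $\lambda\in\C$, multiplication by $e(z)-\lambda$ has the eigenvalues $-\lambda$ and $1-\lambda$, hence norm at least $1/2$. By compactness of $\PP^n$, the distance from $e(z)$ to the scalars is bounded below by a positive constant, and so is $\|\Theta(e(z))\|$. Thus $v_e\geq0$ for a suitable $C_0$.

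The Zariski closure of $e(\C)$ in $I$ is quasi-finite over $\PP^n$. So each coordinate $w$ of $\Theta\circ e$ satisfies an equation $w^l+a_1w^{l-1}+\dots+a_l=0$ whose coefficients are rational functions of $g$. Then $\log^+|w|\leq\sum\log^+|a_i|+O(1)$, and the first main theorem gives $M_r(v_e)=O(T(r))$.

It remains to construct $\mathcal A$. Each $y\in\PP^n$ has a connected neighborhood $U_y$ on which all elements of $I_y$ extend to bounded sections of $I$. By uniqueness of lifts, these sections embed $I_y$ as a Boolean subalgebra of $I_{y'}$ for every $y'\in U_y$. Cover $\PP^n$ by finitely many $U_y$. We obtain a constant $C_1$ with the following property: for every $z\in\C$, there is a subalgebra $\mathcal B'\subset\mathcal B$ with more than $(q+1)/2$ atoms such that
\begin{equation}\label{e6}
v_e(z)\leq C_1\quad\text{for all } e\in\mathcal B'\setminus\{0,1\}.
\end{equation}

Let $\mathcal A$ consist of the sets $\mathcal B'\setminus\{0,1\}$, for all subalgebras $\mathcal B'$ with more than $(q+1)/2$ atoms. Identify $\mathcal B$ with the algebra of subsets of $P=\pi^{-1}(g(0))$. The functions on $P$ which are constant on the atoms of such a $\mathcal B'$ form a subspace of $\C^P$ of dimension greater than $(q+1)/2$. Since $\#P\leq q$, two of these subspaces meet in dimension at least $2$. So they share a nonconstant function, and its level sets belong to both subalgebras. Hence any two members of $\mathcal A$ meet, and (\ref{e6}) contradicts Lemma \ref{l4}.
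\end{proof}

\section{Proof of the theorems}

\begin{proof}[Proof of Theorem \ref{t1} (i)]
By Corollary \ref{c1}, $2b(y)+2\leq q$ for every $y$. So every fibre has at least $q/2+1$ points, and Proposition \ref{p2} applies.
\end{proof}

For integral points we use the following consequence of the subspace theorem.

\medskip
\noindent\textbf{Theorem (\cite[Theorem 9.11A]{Le}).} \textit{Let $Y$ be a projective variety over a number field. Let $D_1,\dots,D_q$ be effective ample Cartier divisors on $Y$, such that no point lies on $D_i$ for more than $m$ indices $i$. If $q>2m\dim Y$, then $Y\setminus\bigcup D_i$ is Mordellic.}
\medskip

\begin{proof}[Proof of Theorem \ref{t1} (ii)]
We may enlarge $K$. Let $\nu:Y\to\PP^n$ be the normalization of $\PP^n$ in the Galois closure of the function field of $X$. The $q$ embeddings of this field give finite surjective morphisms $p_1,\dots,p_q:Y\to X$ over $\PP^n$. Since $q>1$, the ramification divisor $R$ of $\pi$ is ample \cite{Ein82}. So the Cartier divisors $D_i=p_i^*R$ are ample.

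Let $\tilde y\in Y$ and $y=\nu(\tilde y)$. For a local section $\varphi$ of $\pi_*\cO_X$, the characteristic polynomial of multiplication by $\varphi$ pulls back to $\prod_i(t-\varphi\circ p_i)$. Hence the list $p_1(\tilde y),\dots,p_q(\tilde y)$ contains each $x\in\pi^{-1}(y)$ exactly $\mu(x)$ times. Therefore $\bigcup D_i=\nu^{-1}(B)$, and $\tilde y$ lies on $D_i$ for exactly $a(y)$ indices.

By Corollary \ref{c1} and Levin's theorem, $Y\setminus\nu^{-1}(B)$ is Mordellic. It is a finite \'etale covering of $\PP^n\setminus B$. By the Chevalley--Weil theorem, a set of $S$-integral points of $\PP^n\setminus B$ lifts to a set of integral points of this covering over a single number field. So it is finite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Embed $X$ by the complete linear system of $L^d$. Its degree is $q=d^n c_1(L)^n$. For $n\geq3$ we have $q\geq2^n\geq q_n$. Since $q_1=4$ and $q_2=6$, Theorem \ref{t1} leaves only three cases:
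\[
(X,L^d)=(\PP^1,\cO(2)),\quad(\PP^1,\cO(3)),\quad(\PP^2,\cO(2)).
\]
In the first, $\PP^1\setminus B\simeq\C^*$ is not hyperbolic. In the second, $b(y)\leq1$ by Corollary \ref{c1}, so $B$ has four points by the Riemann--Hurwitz formula.

In the third case we use the classical argument for dual curves (compare \cite{CG}). The map $\pi$ is given by a generic net of conics, whose singular members form a smooth plane cubic $\Gamma$. A point $y$ of the target is a pencil in this net, with base locus $\pi^{-1}(y)$. If $y\notin B$, the base locus consists of four distinct points, no three of them collinear. The pencil then meets $\Gamma$ in three distinct points.

A holomorphic map $g:\D_1\to\PP^2\setminus B$ thus defines three holomorphic maps $\zeta_1,\zeta_2,\zeta_3:\D_1\to\Gamma$, everywhere distinct, whose sum in the group law is constant. The differences $\zeta_i-\zeta_j$ take values in $\Gamma\setminus\{0\}$, which is hyperbolically embedded in $\Gamma$. So their derivatives at $0$ are bounded independently of $g$. As $\sum\zeta_i'(0)=0$, the same holds for the $\zeta_i'(0)$. Finally, $g$ is the composition of $(\zeta_1,\zeta_2)$ with the secant morphism $\Gamma\times\Gamma\to\PP^2$. Hence $\|g'(0)\|$ is bounded independently of $g$, as required.
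\end{proof}

\begin{thebibliography}{99}

\bibitem{BE} Beheshti R., Eisenbud D., \textit{Fibers of generic projections}, Compos. Math. 146 (2010), 435--456.

\bibitem{BD} Brotbek D., Deng Y., \textit{Kobayashi hyperbolicity of the complements of general hypersurfaces of high degree}, Geom. Funct. Anal. 29 (2019), 690--750.

\bibitem{CG} Carlson J., Green M., \textit{Holomorphic curves in the plane}, Duke Math. J. 43 (1976), 1--9.

\bibitem{Cl} Clemens H., \textit{Curves on generic hypersurfaces}, Ann. Sci. \'Ec. Norm. Sup. 19 (1986), 629--636.

\bibitem{DZ} Dethloff G., Zaidenberg M., \textit{Plane curves with hyperbolic and C-hyperbolic complements}, Ann. Sci. \'Ec. Norm. Sup. 29 (1996), 749--778.

\bibitem{Ein82} Ein L., \textit{The ramification divisors for branched coverings of $\PP^n_k$}, Math. Ann. 261 (1982), 483--485.

\bibitem{Ein88} Ein L., \textit{Subvarieties of generic complete intersections}, Invent. Math. 94 (1988), 163--169.

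\bibitem{ES} Eremenko A., Sodin M., \textit{The value distribution of meromorphic functions and meromorphic curves from the point of view of potential theory}, St. Petersburg Math. J. 3 (1992), 109--129.

\bibitem{Fa} Faltings G., \textit{A new application of Diophantine approximations}, in: A panorama of number theory or the view from Baker's garden, Cambridge Univ. Press, 2002, 231--246.

\bibitem{FS} Forn\ae ss J. E., Sibony N., \textit{Complex dynamics in higher dimension I}, Ast\'erisque 222 (1994), 201--231.

\bibitem{GTV} Gauthier T., Taflin J., Vigny G., \textit{Sparsity of postcritically finite maps of $\PP^k$ and beyond: a complex analytic approach}, arXiv:2305.02246.

\bibitem{GHX} Guo B., Hou L., Xie S.-Y., \textit{Kobayashi hyperbolicity conjecture}, arXiv:2612.13488.

\bibitem{Ko} Kobayashi S., \textit{Hyperbolic complex spaces}, Springer, 1998.

\bibitem{La80} Lazarsfeld R., \textit{A Barth-type theorem for branched coverings of projective space}, Math. Ann. 249 (1980), 153--162.

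\bibitem{La04} Lazarsfeld R., \textit{Positivity in algebraic geometry II}, Springer, 2004.

\bibitem{LT} Lejeune-Jalabert M., Teissier B., \textit{Cl\^oture int\'egrale des id\'eaux et \'equisingularit\'e}, Ann. Fac. Sci. Toulouse Math. 17 (2008), 781--859.

\bibitem{Le} Levin A., \textit{Generalizations of Siegel's and Picard's theorems}, Ann. of Math. 170 (2009), 609--655.

\bibitem{Ma} Mather J., \textit{Generic projections}, Ann. of Math. 98 (1973), 226--245.

\bibitem{Mat} Mattila P., \textit{Geometry of sets and measures in Euclidean spaces}, Cambridge Univ. Press, 1995.

\bibitem{Pu} Pukhlikov A. V., \textit{On the multiplicity of solutions of a system of algebraic equations}, Proc. Steklov Inst. Math. 276 (2012), 234--249.

\bibitem{Vo} Voisin C., \textit{On a conjecture of Clemens on rational curves on hypersurfaces}, J. Differential Geom. 44 (1996), 200--213.

\bibitem{Za} Zannier U., \textit{On the integral points on the complement of ramification-divisors}, J. Inst. Math. Jussieu 4 (2005), 317--330.

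\end{thebibliography}

\end{document}
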